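\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Rtd}{{\R^{2d}}}
\newcommand{\ltd}{{L^2(\R^d)}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-uniqueness in sampled STFT phase retrieval]{An elementary proof of non-uniqueness \\ in sampled STFT phase retrieval}
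\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In sampled STFT phase retrieval one tries to identify a function $f\in L^2(\mathbb R^d)$, up to a constant phase, from samples of the modulus of its short-time Fourier transform (STFT). Using the metaplectic representation, Grohs and Liehr proved that this is impossible for every window on a class of sampling sets that includes all symplectic and all separable lattices. We give a one-page proof of their theorem from the definition of the STFT. The counterexamples are explicit sums of two reflected copies of the window, and a single change of variables shows that their spectrograms coincide on any prescribed family of equally spaced parallel hyperplanes. The conclusion therefore holds for every lattice in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\in\ltd$ be a window and let $\cL\subseteq\Rtd$. The inner products of a signal $f\in\ltd$ with the Gabor system generated by $g$ and $\cL$ are the values on $\cL$ of the short-time Fourier transform (STFT)
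\begin{equation}\label{eq:stft}
V_gf(x,\omega)=\int_\Rd f(t)\,\overline{g(t-x)}\,e^{-2\pi i\omega\cdot t}\,dt .
\end{equation}
For a reasonable window and a sufficiently dense lattice these values determine $f$, see \cite{Groechenig}. In \emph{STFT phase retrieval} only the spectrogram $|V_gf|$ is observed on $\cL$. Write $f_1\sim f_2$ if $f_1=\nu f_2$ for some $\nu\in\C$ with $|\nu|=1$. Equivalent functions have the same spectrogram, so the most one can hope for is
\begin{equation}\label{eq:uniqueness}
|V_gf_1|=|V_gf_2| \text{ on } \cL \quad\Longrightarrow\quad f_1\sim f_2
\qquad (f_1,f_2\in\ltd).
\end{equation}

For $d=1$ and the Gaussian window, Alaifari and Wellershoff \cite{AW} showed that \eqref{eq:uniqueness} fails on equally spaced parallel lines, and hence on lattices. Grohs and Liehr extended this to all windows on the line \cite{GL1}, and then to a large class of sampling sets in any dimension \cite{GL2}. For special windows, uniqueness can be restored by sampling on square-root lattices \cite{GL3} or on suitable uniformly discrete sets \cite{DGLT}, or by using several windows at once \cite{GLR,SZ}.

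The proofs in \cite{AW,GL1,GL2} move the sampling set into a standard position, by fractional Fourier transforms in the first two papers and by general metaplectic operators in the third. The purpose of this article is to prove the main theorem of \cite{GL2} directly from \eqref{eq:stft}, with no such reduction.

\subsection{Motivation: sampling in higher dimensions}

The application emphasized in \cite{GL2} is ptychography, where a planar specimen $f$ is illuminated through a movable aperture $g$. The aperture positions and the detector pixels together form part of a lattice in $\R^4$. In $\R^2$ every lattice is a scaled symplectic image of $\Z^2$, but this is no longer true in $\R^4$. An argument that does not depend on the symplectic type of the lattice is therefore useful already in this setting.

\subsection{Contributions}\label{sec:contribution}

By a lattice in $\R^n$ we mean a set $L\Z^n$ with $L\in\GL_n(\R)$. The symplectic group $\Sp_{2d}(\R)$ consists of the matrices $S\in\GL_{2d}(\R)$ with $S^T\cJ S=\cJ$, where $\cJ(x,\omega)=(-\omega,x)$. The result to be reproved is the following.

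\begin{theorem}[Grohs and Liehr {\cite[Theorem 1.1]{GL2}}]\label{thm:GL}
Let $S\in\Sp_{2d}(\R)$, and let $\cL$ be one of the sets
\begin{enumerate}
\item $S(\Rd\times\Lambda)$, where $\Lambda\subseteq\Rd$ is a lattice;
\item $S\diag(A,B)\Z^{2d}$, where $A,B\in\GL_d(\R)$.
\end{enumerate}
Then each $g\in\ltd$ admits $f_1,f_2\in\ltd$ with $f_1\nsim f_2$ and $|V_gf_1|=|V_gf_2|$ on $\cL$.
\end{theorem}

All we need to know about these sets is that some non-zero linear form is integer-valued on them. For $\xi\in\Rtd\setminus\{0\}$ put
$$
\cH_\xi\coloneqq\{z\in\Rtd:\xi\cdot z\in\Z\}.
$$
This is a union of equally spaced parallel hyperplanes.

\begin{theorem}\label{thm:main}
Let $0\neq g\in\ltd$ and $0\neq\xi=(a,b)\in\Rd\times\Rd$. Then the two functions
\begin{equation}\label{eq:pair}
f_\pm(t)\coloneqq g(-t)\pm i\,e^{\pi i a\cdot(b-2t)}g(b-t)
\end{equation}
are linearly independent in $\ltd$, and $|V_gf_+|=|V_gf_-|$ on $\cH_\xi$.
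\end{theorem}

Theorem \ref{thm:main} implies Theorem \ref{thm:GL}, and it also removes the restriction on the lattice.

\begin{corollary}\label{cor:lattices}
The implication \eqref{eq:uniqueness} fails for every $g\in\ltd$ and every lattice $\cL\subseteq\Rtd$.
\end{corollary}

For $d=1$ this is due to \cite{GL1}. For $d\geq2$, almost every lattice lies outside the scope of Theorem \ref{thm:GL} (Proposition \ref{prop:generic}).

The only earlier proof of Theorem \ref{thm:GL} that we know is the one in \cite{GL2}. There, equality of the spectrograms rests on the metaplectic representation, its action on the STFT, its commutation with the reflection, and a chain of Fourier identities \cite[Section 2.2 and Theorem 3.1]{GL2}. Non-equivalence rests on the linear independence of translates, which is derived from a uniqueness theorem for entire functions of several variables and the independence of characters \cite[Section 3.2]{GL2}. Here the first step is the substitution $t\mapsto b+x-t$. The second uses only that a non-zero $L^2$-function is not periodic and that hyperplanes have measure zero.

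Several ingredients come from earlier work. Two-term counterexamples, and the passage from a planar lattice to parallel lines, appear in \cite{AW}. The idea of combining shifts of the reflected window and conjugating the coefficients is due to Grohs and Liehr \cite{GL1,GL2}, and \eqref{eq:pair} is a pair of their type in closed form. For $a=0$ it is, up to a translation, the pair they use for the Pauli problem \cite[Section 3.5.1]{GL2}. Lemma \ref{lem:real} below is a form of the classical fact that the Wigner distribution is real, being the expectation of a reflection operator \cite{Grossmann,Royer}. Lemma \ref{lem:independent} is the well-known independence of two time-frequency shifts of a function, cf.\ \cite{HRT}. Both lemmas are proved here in full. Our contribution is the observation that these two facts give the whole theorem, for all directions $\xi$ at once.

The same formula also yields short proofs of the complementary results in \cite[Section 1.2]{GL2}. Let $\cN(g,\cL)$ be the set of those $f_1\in\ltd$ for which \eqref{eq:uniqueness} fails with some $f_2$. Define $\cN_\R(g,\cL)$ likewise, with both functions real-valued. A cone is a set invariant under multiplication by positive scalars, and its dimension is that of its span.

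\begin{corollary}\label{cor:cone}
If $g\neq0$ and $\cL\subseteq\cH_\xi$ for some $\xi\neq0$, then $\cN(g,\cL)$ contains an infinite-dimensional cone.
\end{corollary}

The last statement applies to the sets $\Lambda\times\Rd$, to separable lattices (products of two lattices in $\Rd$), and to lattices generated by a rational matrix.

\begin{corollary}\label{cor:separable}
Let $0\neq g\in\ltd$ and $\cL\subseteq\cH_{(a,0)}$ with $0\neq a\in\Rd$. Each of the pairs
$$
p_\pm(t)\coloneqq\big(1\pm i\cos(2\pi a\cdot t)\big)g(-t),\qquad
q_\pm(t)\coloneqq\big(1\pm\sin(2\pi a\cdot t)\big)g(-t)
$$
violates \eqref{eq:uniqueness}. Moreover:
\begin{enumerate}
\item $|p_+|=|p_-|$ everywhere.
\item If $g$ is real-valued, then so are $q_\pm$, and $\cN_\R(g,\cL)$ contains an infinite-dimensional cone.
\end{enumerate}
\end{corollary}

Counterexamples with equal moduli, as in (1), were obtained in \cite[Theorem 1.4]{GL2} under the additional assumption that $g$ is real-valued.

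\subsection{Outline}

Section \ref{sec:preliminaries} fixes notation and places the sampling sets inside some $\cH_\xi$. Sections \ref{sec:spec}--\ref{sec:implications} prove Theorems \ref{thm:main} and \ref{thm:GL}, followed by Corollaries \ref{cor:lattices} and \ref{cor:cone}. Section \ref{sec:example} gives an example, and Section \ref{sec:separable} proves Corollary \ref{cor:separable}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Time-frequency analysis}

By the Cauchy--Schwarz inequality, the integral \eqref{eq:stft} converges absolutely at every point $z=(x,\omega)$. Given the window $g$ and a vector $\xi=(a,b)\in\Rd\times\Rd$, set
$$
h_\xi(t)\coloneqq e^{\pi i a\cdot(b-2t)}g(b-t).
$$
Then $h_0(t)=g(-t)$ and $\|h_\xi\|_2=\|g\|_2$, and the pair \eqref{eq:pair} is $f_\pm=h_0\pm ih_\xi$.

\subsection{Lattices}

We write $e_j$ for the standard basis vectors and $M^{-T}$ for the inverse transpose of a matrix $M$.

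\begin{lemma}\label{lem:lattice}
Every lattice in $\Rtd$, and every set in Theorem \ref{thm:GL}, is contained in $\cH_\xi$ for some $\xi\neq0$.
\end{lemma}

\begin{proof}
Each of these sets lies in $M(\Rd\times\Z^d)$ for an invertible matrix $M$: take $M=L$ for $L\Z^{2d}$, and $M=S\diag(I_d,B)$ for $S(\Rd\times B\Z^d)$. The vector $\xi=M^{-T}e_{2d}$ is non-zero and satisfies $\xi\cdot My=y_{2d}\in\Z$ for all $y\in\Rd\times\Z^d$.
\end{proof}

\section{Main results}

\subsection{Spectrogram equalities}\label{sec:spec}

Up to a sign, the phase of $V_gh_\xi$ does not depend on the window.

\begin{lemma}\label{lem:real}
For all $\xi\in\Rtd$ and $z=(x,\omega)\in\Rtd$, the number
$$
r_\xi(z)\coloneqq e^{\pi i(x\cdot\omega+\xi\cdot z)}\,V_gh_\xi(z)
$$
is real.
\end{lemma}

\begin{proof}
Let $\xi=(a,b)$, so that $\xi\cdot z=a\cdot x+b\cdot\omega$. Collecting the exponentials gives
$$
r_\xi(z)=\int_\Rd g(b-t)\,\overline{g(t-x)}\;e^{\pi i(a+\omega)\cdot(b+x-2t)}\,dt .
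$$
The substitution $t\mapsto b+x-t$ interchanges $b-t$ and $t-x$ and reverses the sign of $b+x-2t$. It therefore turns the integrand into its complex conjugate.
\end{proof}

\subsection{Excluding equality up to a global phase}\label{sec:noneq}

\begin{lemma}\label{lem:independent}
If $g\neq0$ and $\xi\neq0$, then $h_0$ and $h_\xi$ are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Both functions have norm $\|g\|_2>0$, so dependence would mean that $h_\xi=ch_0$ with $|c|=1$. Write $\xi=(a,b)$. Taking moduli shows that $|g|$ has period $b$. If $b\neq0$, then $|g|^2$ has the same integral over each of the slabs $\{t:k\leq b\cdot t/|b|^2<k+1\}$, $k\in\Z$, which contradicts $0<\|g\|_2<\infty$.

If $b=0$, then $a\neq0$, and $e^{-2\pi ia\cdot t}=c$ for almost every $t$ with $g(-t)\neq0$. The solutions of this equation form a countable union of hyperplanes, which is a null set. This contradicts $g\neq0$.
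\end{proof}

\subsection{Implications for sampled STFT phase retrieval}\label{sec:implications}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By linearity,
\begin{equation}\label{eq:key}
e^{\pi i x\cdot\omega}\,V_gf_\pm(z)=r_0(z)\pm i\,e^{-\pi i\xi\cdot z}\,r_\xi(z).
\end{equation}
For $z\in\cH_\xi$ the factor $e^{-\pi i\xi\cdot z}$ is $1$ or $-1$. By Lemma \ref{lem:real}, the two numbers in \eqref{eq:key} are then complex conjugates, so $|V_gf_+(z)|=|V_gf_-(z)|$. The functions $f_+,f_-$ span the same space as $h_0,h_\xi$, so they are linearly independent by Lemma \ref{lem:independent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GL} and Corollary \ref{cor:lattices}]
If $g=0$, any two non-equivalent functions will do. Otherwise choose $\xi\neq0$ with $\cL\subseteq\cH_\xi$ by Lemma \ref{lem:lattice}, and take $f_1=f_+$ and $f_2=f_-$ from Theorem \ref{thm:main}.
\end{proof}

The proof of the main theorem is now complete. The rest of the article consists of supplements.

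\begin{remark}[Shifted sets]
Let $\theta\in\R$ and replace $f_\pm$ by $h_0\pm ie^{\pi i\theta}h_\xi$. The factor in front of $r_\xi(z)$ in \eqref{eq:key} becomes $\pm ie^{\pi i(\theta-\xi\cdot z)}$, so the spectrograms now agree whenever $\xi\cdot z\in\theta+\Z$. The choice $\theta=\xi\cdot w$ extends Theorem \ref{thm:GL} and Corollary \ref{cor:lattices} to all translates $w+\cL$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Since $\cH_\xi\subseteq\cH_{k\xi}$ for all integers $k\geq1$, Theorem \ref{thm:main} shows that $\cN(g,\cL)$ contains the cone
$$
\{\kappa(h_0+ih_{k\xi}):\kappa>0,\ k=1,2,\dots\}.
$$
Write $\xi=(a,b)$ and define $U\phi(t)=e^{\pi ia\cdot(b-2t)}\phi(t-b)$. Then $Uh_{k\xi}=h_{(k+1)\xi}$. If the cone were finite-dimensional, the functions $h_{k\xi}$, $k\geq0$, would span a non-zero finite-dimensional $U$-invariant space, and $U$ would have an eigenvector $\phi$. But $\phi$ and $U\phi$ are independent, by Lemma \ref{lem:independent} applied to the window $t\mapsto\phi(-t)$.
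\end{proof}

The next statement compares the scope of Corollary \ref{cor:lattices} with that of Theorem \ref{thm:GL}. It is proved in the appendix and is not used elsewhere.

\begin{proposition}\label{prop:generic}
Let $d\geq2$. For Lebesgue-almost every $L\in\GL_{2d}(\R)$, the lattice $L\Z^{2d}$ is contained in none of the sets of Theorem \ref{thm:GL}.
\end{proposition}

Although Corollary \ref{cor:lattices} is not stated in \cite{GL2}, it can in hindsight also be reached by the metaplectic computation given there. One restricts the coefficients to a subgroup of rank one and uses that $\Sp_{2d}(\R)$ acts transitively on non-zero vectors.

\subsection{An example}\label{sec:example}

Formula \eqref{eq:key} holds on all of $\Rtd$ and gives
$$
|V_gf_+(z)|^2-|V_gf_-(z)|^2=4\,r_0(z)\,r_\xi(z)\sin(\pi\,\xi\cdot z).
$$
For the Gaussian $g(t)=e^{-\pi|t|^2}$, the integral in the proof of Lemma \ref{lem:real} equals
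$$
r_\xi(z)=2^{-d/2}e^{-\frac\pi2\left(|x-b|^2+|\omega+a|^2\right)}>0 .
$$
In this case the two spectrograms agree on $\cH_\xi$ and nowhere else.

\subsection{Separable lattices and real-valued windows}\label{sec:separable}

The set $A\Z^d\times\Rd$, and hence every separable lattice $A\Z^d\times B\Z^d$, lies in $\cH_{(a,0)}$ for $a=A^{-T}e_1$. If $L\in\GL_{2d}(\Q)$ and $N$ is a common denominator of its entries, then $L\Z^{2d}\subseteq\cH_{(a,0)}$ for $a=Ne_1$. So Corollary \ref{cor:separable} applies to all these sets.

\begin{proof}[Proof of Corollary \ref{cor:separable}]
For $\xi=(a,0)$ we have $h_{\pm\xi}(t)=e^{\mp2\pi ia\cdot t}g(-t)$, and therefore
$$
p_\pm=h_0\pm i\,\frac{h_\xi+h_{-\xi}}2,\qquad
q_\pm=h_0\pm i\,\frac{h_\xi-h_{-\xi}}2 .
$$
By Lemma \ref{lem:real}, $e^{\pi ix\cdot\omega}V_gh(z)$ is real for $z\in\cH_\xi$ and $h\in\{h_0,h_\xi,h_{-\xi}\}$. Hence the two numbers $e^{\pi ix\cdot\omega}V_gp_\pm(z)$ are complex conjugates for $z\in\cH_\xi$, and the same holds for $q_\pm$.

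A non-zero trigonometric polynomial $P$ of one variable has countably many real zeros, so $P(a\cdot t)\neq0$ for almost every $t$. Thus the linear map sending $P$ to the function $P(a\cdot t)g(-t)$ in $\ltd$ is injective. It follows that $p_+,p_-$ are linearly independent, and so are $q_+,q_-$.

Assertion (1) and the first part of (2) can be read off from the formulas. For real-valued $g$, replacing $a$ by $ka$ shows that $\cN_\R(g,\cL)$ contains $\kappa(1+\sin(2\pi ka\cdot t))g(-t)$ for all $\kappa>0$ and all integers $k\geq1$. By the same injectivity, this cone is infinite-dimensional.
\end{proof}

\section{Conclusion}

The failure of STFT phase retrieval on lattices comes from a reflection symmetry. The transforms of two reflected copies of the window are real up to explicit phases, and the difference of these phases is linear in the time-frequency variable. The interference between the two copies can therefore be made to vanish on equally spaced parallel hyperplanes, and every lattice lies in such a family. Equal spacing cannot simply be dropped: for the Gaussian window and $d=1$, three parallel lines whose two gaps have an irrational ratio already give uniqueness \cite{Wellershoff}.

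\section{Appendix}

\subsection{Proof of Proposition \ref{prop:generic}}

Every set of type (2) in Theorem \ref{thm:GL} is contained in one of type (1). So suppose that $L\Z^{2d}\subseteq S(\Rd\times B\Z^d)$ with $S\in\Sp_{2d}(\R)$ and $B\in\GL_d(\R)$. For $j=1,2$ put
$$
\eta_j=(0,B^{-T}e_j),\qquad \xi_j=S^{-T}\eta_j,\qquad m_j=L^T\xi_j .
$$
The form $z\mapsto\xi_j\cdot z$ is integer-valued on $S(\Rd\times B\Z^d)$, and hence on $L\Z^{2d}$. Thus $m_1,m_2$ are linearly independent vectors in $\Z^{2d}$. Inverting $S^T\cJ S=\cJ$ gives $S^{-1}\cJ S^{-T}=\cJ$, so that
$$
(L^{-T}m_1)\cdot\cJ(L^{-T}m_2)=\xi_1\cdot\cJ\xi_2=\eta_1\cdot\cJ\eta_2=0 .
$$
For a fixed independent pair $m_1,m_2$, the left-hand side is a rational function of the entries of $L$. It is not identically zero, since it equals $-1$ for any $L$ with $L^{-T}m_1=e_1$ and $L^{-T}m_2=e_{d+1}$. Its zero set therefore has measure zero. There are only countably many pairs $m_1,m_2$, and the proposition follows. \qed

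\end{document}
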